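\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\form}{\mathcal{E}}
\newcommand{\dir}{{\mathrm{D}}}
\newcommand{\neu}{{\mathrm{N}}}
\newcommand{\ph}{\varphi}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Dirichlet--Neumann bracketing via Jensen's inequality]{Dirichlet--Neumann bracketing for nonlocal operators via Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

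\begin{abstract}
We give an elementary proof of the Dirichlet--Neumann bracketing theorem of Kwaśnicki and Wszoła for the eigenvalues of $\psi(-\Delta)$ in a bounded Lipschitz domain, where $\psi$ is a complete Bernstein function. Both bounds come from the scalar Jensen inequality: the upper one, as was already known, from concavity of $\psi(t)$, and the lower one from convexity of $\psi(1/t)$. Neither operator monotonicity nor an extension problem is used, and strictness needs no separate argument. The proof also identifies all cases of equality: the lower bound is strict unless $\psi$ is constant, and the upper bound is strict unless $\psi$ is affine. As a consequence, for every nonconstant $\psi$, the eigenvalues in an interval are simple and the second eigenfunctions in a ball are antisymmetric.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a nonempty bounded Lipschitz open set in $\R^d$, and write $\mu_n^\neu$ and $\mu_n^\dir$ for the eigenvalues of $-\Delta$ in $D$ with the Neumann and the Dirichlet boundary condition. Given a complete Bernstein function $\psi$, such as $\psi(t) = t^{\alpha/2}$ with $\alpha \in (0, 2)$, let $(\psi(-\Delta))^\dir$ be the operator obtained by restricting the quadratic form of $\psi(-\Delta)$ to functions that vanish outside $D$, and write $\lambda_n$ for its eigenvalues. All eigenvalue sequences are nondecreasing, start at $n = 1$, and account for multiplicities.

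The bound $\lambda_n \le \psi(\mu_n^\dir)$ is due to Chen and Song~\cite{cs}, who extended the results of Bañuelos and Kulczycki~\cite{bk} and DeBlassie~\cite{deblassie}; see Section~2.3 in~\cite{frank} for a survey. For fractional powers, the bound $\lambda_n \ge \psi(\mu_n^\neu)$ follows from a result of Nazarov (Theorem~3 in~\cite{nazarov}), proved with the Caffarelli--Silvestre extension. Recently, Kwaśnicki and Wszoła (Theorem~1.1 in~\cite{kw}) established both bounds for all complete Bernstein functions, and showed that they are strict if $\psi$ has no meromorphic extension to $\CC \setminus \{0\}$. Their proof of the weak inequalities rests on resolvent comparison and operator monotonicity for operators that act on different subspaces. For strictness, they combine the case of equality in the min-max principle, analytic continuation of resolvents, cyclic subspaces, and a Paley--Wiener argument. The discrete analogue in~\cite{wszola} also relies on operator monotonicity.

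In this paper we prove their theorem without any of these tools, and in the following sharper form.

\begin{theorem}[Dirichlet--Neumann bracketing]
\label{thm:main}
For every complete Bernstein function $\psi$, every nonempty bounded Lipschitz open set $D \subseteq \R^d$ and every $n \ge 1$,
\begin{equation}
\label{eq:main}
 \psi(\mu_n^\neu) \le \lambda_n \le \psi(\mu_n^\dir) .
\end{equation}
The first inequality is strict unless $\psi$ is constant, and the second one is strict unless $\psi$ is affine.
\end{theorem}

Affine functions are entire, so this contains Theorem~1.1 in~\cite{kw}. Neither exception can be removed: for constant $\psi$ all three terms in~\eqref{eq:main} agree, and for affine $\psi$ the last two do.

The idea is as follows. If $\norm{u}_2 = 1$, then the quadratic form of $\psi(-\Delta)$ at $u$ is the average of $\psi(\abs{\xi}^2)$ with respect to the probability measure $\abs{\hat u(\xi)}^2 d\xi$. By Jensen's inequality, this average lies between the values of $\psi$ at the \emph{harmonic} mean and at the \emph{arithmetic} mean of $\abs{\xi}^2$. For suitable $u$, the arithmetic mean is at most $\mu_n^\dir$, because Dirichlet eigenfunctions can be extended by zero without changing their gradient. For other suitable $u$, the harmonic mean is at least $\mu_n^\neu$, because gradients of Neumann eigenfunctions can be extended by zero without changing their divergence.

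The upper half of this argument, including strictness, belongs to Kwaśnicki, Laugesen and Siudeja (Proposition~3 in~\cite{kls} and the comments that follow it). We do not claim the estimate of the harmonic mean (Lemma~\ref{lem:neumann}) as new either. It is a version of Thomson's classical principle, and it corresponds to the limiting order $-1$ in Theorem~3 in~\cite{nazarov}. We prove it directly by testing the Neumann problem with plane waves, a familiar device; see, for example, \cite{filonov}. What appears to be new is that this single estimate, together with convexity of $\psi(1/t)$, gives the strict lower bound for all nonconstant $\psi$ at once.

The applications given in~\cite{kw} improve accordingly.

\begin{theorem}[simplicity of eigenvalues in an interval]
\label{thm:interval}
If $D = (a, b)$ is a bounded interval and $\psi$ is a nonconstant complete Bernstein function, then
\[
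 \psi\bigl((\tfrac{(n - 1) \pi}{b - a})^2\bigr) < \lambda_n \le \psi\bigl((\tfrac{n \pi}{b - a})^2\bigr)
\]
for every $n \ge 1$. In particular, $\lambda_n < \lambda_{n + 1}$.
\end{theorem}

\begin{theorem}
\label{thm:ball}
Suppose that $D$ is the unit ball, $d \ge 2$, and $P \ne 0$ is a homogeneous harmonic polynomial of degree $\ell$. Write $\mu_{\ell, n}^\neu$, $\mu_{\ell, n}^\dir$ and $\lambda_{\ell, n}$ for the eigenvalues of the three operators restricted to functions of the form $P(x) f(\abs{x})$. Then, for every complete Bernstein function $\psi$ and every $n \ge 1$,
\[
 \psi(\mu_{\ell, n}^\neu) \le \lambda_{\ell, n} \le \psi(\mu_{\ell, n}^\dir) ,
\]
with strict inequalities under the same conditions as in Theorem~\ref{thm:main}.
\end{theorem}

\begin{corollary}[antisymmetry of second eigenfunctions in a ball]
\label{cor:shape}
If, in addition, $\psi$ is nonconstant, then $\lambda_2 = \lambda_{1, 1} < \lambda_{0, 2}$, and every eigenfunction with eigenvalue $\lambda_2$ is the product of a linear form and a radial function.
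\end{corollary}

For fractional powers, simplicity was proved by Fall, Ghimenti, Micheletti and Pistoia~\cite{fgmp}, and antisymmetry by Fall, Feulefack, Temgoua and Weth~\cite{fftw} and by Benedikt, Bobkov, Dhara and Girg~\cite{bbdg}. The idea of deducing both from bracketing is taken from~\cite{kw}, where they are obtained for $\psi$ with no meromorphic extension to $\CC \setminus \{0\}$.

\begin{remark}
On the way to~\eqref{eq:main}, the proof in~\cite{kw} compares the quadratic form of $(\psi(-\Delta))^\dir$ with those of $\psi$ applied to the Neumann and Dirichlet Laplacians. Our argument bypasses these form inequalities and does not reprove them. This is why it needs only the scalar monotonicity and convexity properties of $\psi$ listed in Section~\ref{sec:cbf}.
\end{remark}

\section{Preliminaries}

We use the unitary Fourier transform $\hat u(\xi) = (2 \pi)^{-d/2} \int_{\R^d} e^{-i \xi \cdot x} u(x) dx$. Functions and vector fields on $D$ are always extended by zero to $\R^d$.

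\subsection{Complete Bernstein functions}
\label{sec:cbf}

These are the functions on $[0, \infty)$ of the form
\[
 \psi(t) = c_0 + c_1 t + \int_{(0, \infty)} \frac{t}{t + s} \, \sigma(ds) ,
\]
where $c_0, c_1 \ge 0$ and $\sigma$ is a nonnegative measure for which the integral is finite; see~\cite{ssv}. Note that
\[
 \psi(1/t) = c_0 + \frac{c_1}{t} + \int_{(0, \infty)} \frac{1}{1 + s t} \, \sigma(ds) .
\]
Suppose that $\psi$ is nonconstant, that is, $c_1 > 0$ or $\sigma \ne 0$. Inspecting the two formulae term by term, we see that:
\begin{itemize}
\item $\psi$ is strictly increasing;
\item $\psi$ is concave, and strictly concave unless it is affine;
\item $t \mapsto \psi(1/t)$ is strictly convex on $(0, \infty)$.
\end{itemize}

\subsection{Quadratic forms}

For $u \in L^2(\R^d)$, define the following numbers in $[0, \infty]$:
\[
 \form(u) = \int_{\R^d} \psi(\abs{\xi}^2) \abs{\hat u(\xi)}^2 d\xi , \qquad
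 M_\pm(u) = \int_{\R^d} \abs{\xi}^{\pm 2} \abs{\hat u(\xi)}^2 d\xi .
\]

\begin{lemma}
\label{lem:jensen}
Let $\psi$ be a nonconstant complete Bernstein function and $\norm{u}_2 = 1$.
\begin{enumerate}
\item[(a)] If $M_-(u) < \infty$, then $\form(u) > \psi(1 / M_-(u))$.
\item[(b)] If $M_+(u) < \infty$, then $\form(u) \le \psi(M_+(u))$, strictly unless $\psi$ is affine.
\end{enumerate}
\end{lemma}

\begin{proof}
Use Jensen's inequality for the probability measure $\abs{\hat u(\xi)}^2 d\xi$: in~(a) with the convex function $\psi(1/t)$ and $t = \abs{\xi}^{-2}$, and in~(b) with the concave function $\psi(t)$ and $t = \abs{\xi}^2$. Spheres have measure zero, so $\abs{\xi}$ is not almost surely constant. Strict convexity or concavity therefore gives a strict inequality.
\end{proof}

\subsection{Eigenfunctions}

Here we only recall the standard facts that define the eigenvalues in Theorem~\ref{thm:main}. By Rellich's theorem, $L^2(D)$ has orthonormal bases of Dirichlet eigenfunctions $\ph_k^\dir \in H_0^1(D) \subseteq H^1(\R^d)$ and of Neumann eigenfunctions $\ph_k^\neu \in H^1(D)$. The latter satisfy
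\begin{equation}
\label{eq:weak}
 \int_D \nabla \ph_k^\neu \cdot \nabla v \, dx = \mu_k^\neu \int_D \ph_k^\neu v \, dx \qquad \text{for all } v \in H^1(D) ,
\end{equation}
and the former satisfy the analogous identity for $v \in H_0^1(D)$. In particular, in each of the two families the gradients are orthogonal in $L^2(D; \CC^d)$, and their squared norms are the eigenvalues.

As in~\cite{kw}, $(\psi(-\Delta))^\dir$ is the self-adjoint operator on $L^2(D)$ associated with the closed form $\form$ on $\{u \in L^2(D) : \form(u) < \infty\}$. It has an orthonormal basis of eigenfunctions $\ph_k$ with eigenvalues $\lambda_1 \le \lambda_2 \le \ldots$, and so
\begin{equation}
\label{eq:expansion}
 \form(u) = \sum_{k = 1}^\infty \lambda_k \abs{\langle u, \ph_k \rangle}^2 \qquad \text{for } u \in L^2(D) .
\end{equation}
For completeness, here is why this basis exists. If $h$ is bounded and $h(\infty) = 0$, then $\mathbf 1_D h(-\Delta)$ is compact, because truncating $h$ approximates it in norm by Hilbert--Schmidt operators. For unbounded $\psi$, the choice $h = (1 + \psi)^{-1/2}$ shows that the form domain embeds compactly in $L^2(D)$. For bounded nonconstant $\psi$, the choice $h = \psi(\infty) - \psi > 0$ shows that $\psi(\infty) - (\psi(-\Delta))^\dir$ is compact, nonnegative and injective. For constant $\psi$, any basis will do.

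\section{Eigenvalue estimates}

We need one more lemma.

\begin{lemma}
\label{lem:neumann}
If $\mu_n^\neu > 0$ and $u \in L^2(D)$ is a unit vector orthogonal to $\ph_1^\neu, \ldots, \ph_{n - 1}^\neu$, then $M_-(u) \le 1 / \mu_n^\neu$.
\end{lemma}

\begin{proof}
Write $u = \sum_{k \ge n} a_k \ph_k^\neu$, and define a vector field on $D$ by the orthogonal series
\[
 F = \sum_{k \ge n} \frac{a_k}{\mu_k^\neu} \, \nabla \ph_k^\neu , \qquad \text{so that} \qquad
 \norm{F}_2^2 = \sum_{k \ge n} \frac{\abs{a_k}^2}{\mu_k^\neu} \le \frac{1}{\mu_n^\neu} .
\]
By~\eqref{eq:weak}, $\int_D u v \, dx = \int_D F \cdot \nabla v \, dx$ for all $v \in H^1(D)$. Since $D$ is bounded, we may take $v(x) = e^{-i \xi \cdot x}$, which gives $\hat u(\xi) = -i \xi \cdot \hat F(\xi)$. Hence $\abs{\xi}^{-2} \abs{\hat u(\xi)}^2 \le \abs{\hat F(\xi)}^2$ for $\xi \ne 0$, and Plancherel's theorem yields $M_-(u) \le \norm{F}_2^2$.
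\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\psi$ is constant, all terms in~\eqref{eq:main} are equal. Assume that it is not. We use twice the fact that an $n$-dimensional space contains a unit vector orthogonal to any $n - 1$ given vectors.

For the lower bound, choose a unit vector $u$ in the span of $\ph_1, \ldots, \ph_n$ which is orthogonal to $\ph_1^\neu, \ldots, \ph_{n - 1}^\neu$. If $\mu_n^\neu > 0$, then~\eqref{eq:expansion} and Lemmas~\ref{lem:jensen}(a) and~\ref{lem:neumann} give
\[
 \lambda_n \ge \form(u) > \psi(1 / M_-(u)) \ge \psi(\mu_n^\neu) .
\]
If $\mu_n^\neu = 0$, then $\lambda_n \ge \form(u) > \psi(0)$ simply because $\psi$ is strictly increasing.

For the upper bound, choose a unit vector $u$ in the span of $\ph_1^\dir, \ldots, \ph_n^\dir$ which is orthogonal to $\ph_1, \ldots, \ph_{n - 1}$. Then $u \in H^1(\R^d)$ and $M_+(u) = \norm{\nabla u}_2^2 \le \mu_n^\dir$. By~\eqref{eq:expansion} and Lemma~\ref{lem:jensen}(b),
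\[
 \lambda_n \le \form(u) \le \psi(M_+(u)) \le \psi(\mu_n^\dir) ,
\]
and the middle inequality is strict unless $\psi$ is affine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Apply Theorem~\ref{thm:main}, recalling that for an interval $\mu_1^\neu = 0$ and $\mu_{n + 1}^\neu = \mu_n^\dir = (n \pi / (b - a))^2$.
\end{proof}

\section{Eigenvalues in a ball}

The proof of the main theorem is complete, and we turn to its second application. Let $D$ and $P$ be as in Theorem~\ref{thm:ball}. Bochner's relation (Corollary on p.~72 in~\cite{stein}) says that for $u \in L^2(\R^d)$,
\begin{equation}
\label{eq:bochner}
 u(x) = P(x) f(\abs{x}) \quad \text{implies} \quad \hat u(\xi) = (-i)^\ell P(\xi) g(\abs{\xi}) ,
\end{equation}
where $g(\abs{\cdot})$ is the Fourier transform of $f(\abs{\cdot})$ in $\R^{d + 2 \ell}$. The orthogonal projection onto functions of this form thus commutes with the Fourier transform, as well as with multiplication by radial functions. Consequently, the space $L_P^2(D)$ of such functions in $L^2(D)$ reduces $(\psi(-\Delta))^\dir$, and the eigenvalues and the profiles $f$ of the eigenfunctions depend on $P$ only through $\ell$. The space $L^2(D)$ is the orthogonal sum of the spaces $L_P^2(D)$, with $P$ running through an orthogonal basis of spherical harmonics.

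By separation of variables, $L_P^2(D)$ also reduces the Dirichlet and Neumann Laplacians, and
\begin{equation}
\label{eq:bessel}
 \mu_{\ell, 1}^\dir = j_{d/2 + \ell - 1}^2 , \qquad \mu_{0, 2}^\neu = j_{d/2}^2 = \mu_{1, 1}^\dir ,
\end{equation}
where $j_\nu$ is the first positive zero of the Bessel function $J_\nu$. The second formula comes from the identity $(t^{-\nu} J_\nu(t))' = -t^{-\nu} J_{\nu + 1}(t)$.

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
In the proofs of Lemma~\ref{lem:neumann} and Theorem~\ref{thm:main}, replace the three eigenbases of $L^2(D)$ by eigenbases of $L_P^2(D)$.
\end{proof}

In~\cite{kw}, different degrees $\ell$ are compared by operator monotonicity. The harmonic mean can serve this purpose too. We use a change of dimension as in~\cite{dkk}; the estimate~\eqref{eq:newton} below is closely related to the known spectrum of the Newtonian potential in a ball~\cite{ks}.

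\begin{lemma}
\label{lem:degree}
If $\psi$ is nonconstant and $\ell \ge 1$, then $\lambda_{\ell, 1} > \psi(\mu_{\ell - 1, 1}^\dir)$.
\end{lemma}

\begin{proof}
Let $u$, $f$ and $g$ be as in~\eqref{eq:bochner}, with a nonzero $f \in C_c^\infty((0, 1))$. Put $m = d + 2 \ell - 2$ and $w(y) = \int_{\abs{y}}^\infty r f(r) dr$ for $y \in \R^m$. Then $w$ is smooth and compactly supported in the unit ball of $\R^m$, whose first Dirichlet eigenvalue is $j_{m/2 - 1}^2 = \mu_{\ell - 1, 1}^\dir$. Since $\partial_1 w(y) = -y_1 f(\abs{y})$ and $m + 2 = d + 2 \ell$, formula~\eqref{eq:bochner} in $\R^m$ gives $\hat w = g(\abs{\cdot})$. In polar coordinates, we obtain
\begin{equation}
\label{eq:newton}
 \frac{M_-(u)}{\norm{u}_2^2} = \frac{\int_0^\infty \abs{g(r)}^2 r^{m - 1} dr}{\int_0^\infty \abs{g(r)}^2 r^{m + 1} dr} = \frac{\norm{w}_2^2}{\norm{\nabla w}_2^2} \le \frac{1}{\mu_{\ell - 1, 1}^\dir} .
\end{equation}
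By density and Fatou's lemma, $M_-(u) \le \norm{u}_2^2 / \mu_{\ell - 1, 1}^\dir$ for all $u \in L_P^2(D)$. Now apply Lemma~\ref{lem:jensen}(a) to a normalised eigenfunction in $L_P^2(D)$ with eigenvalue $\lambda_{\ell, 1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shape}]
Theorem~\ref{thm:ball} and Lemma~\ref{lem:degree} give $\lambda_{0, 1} < \lambda_{1, 1} < \lambda_{2, 1} < \ldots$\, Next, $\mu_{1, 1}^\dir \le \mu_{\ell, 2}^\neu$ for $\ell = 0$ and $\ell = 1$. For $\ell = 0$ this is~\eqref{eq:bessel}. For $\ell = 1$ it follows from Rayleigh's principle, because some nonzero combination of the first two Neumann eigenfunctions in $L_P^2(D)$ vanishes on $\partial D$. Theorem~\ref{thm:ball} thus yields
\[
 \lambda_{1, 1} \le \psi(\mu_{1, 1}^\dir) \le \psi(\mu_{\ell, 2}^\neu) < \lambda_{\ell, 2} \qquad \text{for } \ell = 0, 1 .
\]
Therefore, every $\lambda_{\ell, n}$ other than $\lambda_{0, 1}$ and $\lambda_{1, 1}$ exceeds $\lambda_{1, 1}$. There is only one symmetry class of degree $0$, so $\lambda_2 = \lambda_{1, 1}$, and the corresponding eigenspace is spanned by $x_1 f(\abs{x}), \ldots, x_d f(\abs{x})$ for a single profile $f$.
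\end{proof}

\end{document}
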